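\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\e}{\mathbf e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bt}{\mathbf t}
\newcommand{\bo}{\boldsymbol\omega}

\title{Rigidity of the Integrable Snake Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pure snake configuration is a family of disjoint lattice paths that move right, up or down. Johnston and Shiatis showed that under a certain Fibonacci weighting these configurations are a pushforward of a signed determinantal process, and suggested that without this weighting the model is not integrable. We remove the signs from their theorem and prove its converse. The Fibonacci model, even with site-dependent parameters, is a local pushforward of a honeycomb dimer model with positive weights. Conversely, give each vertical run of fixed points, up steps or down steps an arbitrary positive weight depending on its type and length. Then each of the following holds if and only if the weighting is Fibonacci: a Kasteleyn formula for the partition function, determinantal correlations on the cylinder, solvability by the Bethe ansatz, and the existence of a non-trivial local conserved quantity. In particular all four fail for the unweighted model, for every choice of positive parameters.
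\end{abstract}

\maketitle

\section{Introduction and overview}

\subsection{Exact solvability}
There are two classical ways of solving a two-dimensional lattice model. The first goes back to Kasteleyn \cite{Ka} and to Temperley and Fisher \cite{TF}. It writes the partition function in terms of a few determinants, and leads to determinantal formulas for local statistics \cite{Ke}. The second is the Bethe ansatz, which diagonalises the transfer matrix by finite sums of plane waves. It reaches interacting systems such as the six-vertex model, and typically comes with local operators that commute with the transfer matrix; see Baxter \cite{Ba}.

Proofs that a model is beyond these methods are less common. Shiraishi \cite{Sh} proved that the XYZ chain in a magnetic field has no non-trivial local conserved quantities, and many Hamiltonians have since been treated in the same way. For a classical model, Tu \cite{Tu} recently proved such a result for the transfer matrix of the three-dimensional Ising model.

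\subsection{Snake configurations}
Let $\e^1=(1,0)$, $\e^2=(0,1)$ and $\mathbb T=\Z_m\times\Z_n$, where $m,n\ge3$. Following Johnston and Shiatis \cite{JS}, a \textbf{generalised snake configuration} is a permutation $\sigma$ of $\mathbb T$ with
\[
\sigma(x)-x\in\{0,\e^1,\e^2,-\e^2\}\qquad\text{for all }x.
\]
Its two-cycles are called \textbf{snakelets}, and it is \textbf{pure} if it has none. Configurations without down steps are lozenge tilings.

The obvious way to weight a pure configuration is to give weights $\alpha,\beta,\gamma,\delta$ to its fixed points, right steps, up steps and down steps. We call this the \textbf{unweighted model}. It is a version of the terrace-step-kink model of a crystal surface, which is commonly studied by a free-fermion approximation \cite{BEW}. A variant with restricted kinks is solved in \cite{AEL}.

Johnston and Shiatis multiply the obvious weight by a Fibonacci polynomial for each vertical gap between the paths. Their main result \cite[Theorem 1.1]{JS} is that this \textbf{Fibonacci model} is a pushforward of a signed determinantal process, so that its partition function and correlations are explicit. They have since applied the method to the free-fermion six-vertex model \cite{JS2}. In \cite[Section 2.1]{JS} they explain that the unweighted model is the one they would prefer to solve, but that it does not appear to be integrable.

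\subsection{Rigidity of the Fibonacci weighting}
Their theorem thus has two qualifications: the underlying process is signed, and the weighting is a special one. We show that the first can be removed and that the second cannot. In words, our results are as follows.

\begin{thm}\label{thm:pre}
The Fibonacci model is a local pushforward of a honeycomb dimer model with positive weights. Among all positive weightings of pure snake configurations that factorise over vertical runs, it is the only exactly solvable one, whether solvability means a Kasteleyn formula, determinantal correlations, the Bethe ansatz, or a non-trivial local conserved quantity.
\end{thm}

Theorems \ref{thm:honey}, \ref{thm:main} and \ref{thm:quant} below make this precise.

\subsection{Overview of the article}
\begin{itemize}
\item In Section \ref{sec:state} we state our results and describe the ideas of the proofs.
\item In Section \ref{sec:app} we apply them to the unweighted model and to other examples.
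\item In Section \ref{sec:honey} we construct the honeycomb representation.
\item In Section \ref{sec:free} we compare the transfer matrix with an exterior power, and deal with the Bethe ansatz.
\item In Sections \ref{sec:K}, \ref{sec:D} and \ref{sec:C} we treat the partition function, the correlation functions and the conserved quantities. These three sections are independent of one another.
\end{itemize}

\section{Statements of our main results}\label{sec:state}

\subsection{Removing the signs}
For our first result we let the parameters $\alpha_x,\beta_x,\gamma_x,\delta_x>0$ depend on the site $x$ from which a step is taken. Give a generalised configuration the product of its step weights, times $-1$ for each snakelet. As in \cite{JS}, the \textbf{Fibonacci weight} of a pure configuration $\sigma$ is the total weight of the generalised configurations that become $\sigma$ when their snakelets are replaced by fixed points.

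Extend the parameters of a column periodically to $\Z$. Let $\varphi[a,b]$ be the determinant of the tridiagonal matrix indexed by $\{a,\dots,b\}$ whose entries at $(h,h)$, $(h,h+1)$, $(h,h-1)$ are $\alpha_h,\gamma_h,\delta_h$. We say the parameters are in the \textbf{probabilistic regime} if $\varphi[a,b]>0$ for all $a\le b$ in every column. For constant parameters $\varphi[a,b]=\varphi_{b-a+1}$, where
\begin{equation}\label{eq:phi}
\varphi_0=1,\qquad\varphi_1=\alpha,\qquad\varphi_k=\alpha\varphi_{k-1}-\gamma\delta\,\varphi_{k-2}.
\end{equation}
These numbers are all positive exactly when the recurrence has real characteristic roots, which is the condition $\alpha^2\ge4\gamma\delta$ of \cite{JS}.

Let $\mathbb H$ be the graph with vertices $w_x,b_x$ for each site $x$, and $w_e,b_e$ for each vertical edge $e$ of $\mathbb T$. Its edges are
\[
w_xb_{x+\e^1},\qquad w_eb_e,\qquad\text{and}\qquad w_xb_e,\ w_eb_x\quad\text{for }x\in e.
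\]
The last two kinds form $2m$ vertical zigzag cycles, and the first two join consecutive zigzags. Thus $\mathbb H$ is a honeycomb lattice on the torus, and its perfect matchings are lozenge tilings. Given a perfect matching $M$, define $\sigma=\pi(M)$ by setting $\sigma(x)=x+\e^1$ if $w_xb_{x+\e^1}\in M$, and $\sigma(x)=x'$ if $w_xb_e,w_eb_{x'}\in M$ for some $e$.

\begin{thm}\label{thm:honey}
The map $\pi$ sends perfect matchings of $\mathbb H$ to pure snake configurations. For any site-dependent parameters in the probabilistic regime, there are positive edge weights on $\mathbb H$ such that the Fibonacci weight of each $\sigma$ is the total weight of $\pi^{-1}(\sigma)$. Conversely, every dimer measure on $\mathbb H$ with positive edge weights pushes forward to a Fibonacci model in the probabilistic regime.
\end{thm}

\subsection{Run weightings and their classification}
We now return to translation-invariant weights. For $s\in\{-1,0,1\}$, an \textbf{$s$-run} of a pure configuration $\sigma$ is a maximal set of vertically consecutive sites on which $\sigma(x)=x+s\e^2$. A \textbf{run weighting} is given by positive numbers $\beta$ and $F_s(k)$, $k\ge1$, through
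\[
W(\sigma)=\beta^{\#\{\text{right steps}\}}\prod_{s}\ \prod_{s\text{-runs }r}F_s(|r|).
\]
Runs that fill a whole column may be given separate positive weights. We always write $\alpha=F_0(1)$, $\gamma=F_1(1)$ and $\delta=F_{-1}(1)$. The weighting is \textbf{Fibonacci} if
\begin{equation}\label{eq:fib}
F_0(k)=\varphi_k,\qquad F_1(k)=\gamma^k,\qquad F_{-1}(k)=\delta^k
\end{equation}
for all $k$. In that case it is understood that full columns have weights $L_n:=\varphi_n-\gamma\delta\varphi_{n-2}$, $\gamma^n$ and $\delta^n$, so that $W$ is the Fibonacci weight defined above.

\begin{rem}
The product formula for the Fibonacci factor in \cite{JS} would give $\varphi_n$ to a full column of fixed points. The sum over snakelets, from which the determinant formulas there are derived, gives $L_n$. We follow the latter.
\end{rem}

The \textbf{holes} of $\sigma$ in column $c$ are the elements of $X_c=\{h:\sigma(c,h)\ne(c+1,h)\}$. Observe that $\sigma$ maps $\{c\}\times X_c$ bijectively onto $\{c\}\times X_{c-1}$. Define a \textbf{move} from $X\subseteq\Z_n$ to $Y\subseteq\Z_n$ to be a bijection that displaces each point by $0$ or $\pm1$ and does not swap two neighbours. Its weight is the product of the weights of its runs. Read from right to left, a pure configuration is a cyclic sequence of $m$ moves.

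Let $\cH_k$ have a basis $|X\rangle$ indexed by the $k$-subsets of $\Z_n$, and let $T_k(Y,X)$ be the total weight of moves from $X$ to $Y$. Then
\[
\sum_\sigma W(\sigma)=\operatorname{tr}\mathsf T^m,\qquad\text{where}\quad\mathsf T=\bigoplus_{k=0}^n\beta^{n-k}T_k
\]
is the \textbf{transfer matrix}, acting on $\bigoplus_k\cH_k=(\C^2)^{\otimes n}$. We define $T_k$ in the same way for subsets of $\Z$, where moves preserve order.

We consider four notions of solvability.

\smallskip\noindent\textbf{(K) Kasteleyn formula.}
Put $Z_{m,n}(y)=\sum_\sigma W(\sigma)\,y^{\#\{\text{up steps}\}-\#\{\text{down steps}\}}$. There is a constant $C$ such that for each large $n$ we can write
\begin{equation}\label{eq:K}
Z_{m,n}(y)=\sum_{i=1}^Cc_i\prod_{z^m=\eta_i}\Phi_i(z,y)\qquad\text{for all even }m\ge4.
\end{equation}
Here $c_i\in\C$, $\eta_i\in\C^*$, and the $\Phi_i$ are Laurent polynomials whose exponents of $y$ lie in $[-Cn,Cn]$. All of them may depend on $n$.

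By a horizontal Fourier transform, this covers any combination of boundedly many determinants of translation-invariant finite-range operators with twisted boundary conditions, whose entries are Laurent polynomials in $y$ of bounded degree. The operators may be complex and non-planar, with any fixed number of states per site.

\smallskip\noindent\textbf{(D) Determinantal correlations.}
For $0<\ell<n$, let $P_{\ell,n}$ be the measure on the cylinder $\Z\times\Z_n$ obtained by conditioning on $\ell$ right steps per column and letting $m\to\infty$. The limit exists by the Perron--Frobenius theorem, since $T_{n-\ell}$ is irreducible with positive diagonal. We ask that the right steps be determinantal under $P_{\ell,n}$ for all large $n$ and all $\ell$. This means that on each finite set of sites there is a complex kernel $K$, not necessarily Hermitian, with
\[
P_{\ell,n}\Big(\bigcap_{i=1}^r\{\sigma(x^i)=x^i+\e^1\}\Big)=\det_{a,b=1}^rK(x^a,x^b)\qquad\text{for distinct }x^1,\dots,x^r.
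\]

\smallskip\noindent\textbf{(B) Bethe ansatz.}
For every $k$ and almost every $(z_1,\dots,z_k)\in\C^k$, the operator $T_k$ on $\Z$ has a non-zero eigenfunction of the form
\begin{equation}\label{eq:B}
\psi(x_1,\dots,x_k)=\sum_{\rho\in S_k}A_\rho\prod_{a=1}^kz_{\rho(a)}^{-x_a},\qquad x_1<\dots<x_k.
\end{equation}

\smallskip\noindent\textbf{(C) Conserved quantities.}
An operator on $(\C^2)^{\otimes n}$ has \textbf{range} $R$ if it is a sum of operators each acting on $R$ cyclically consecutive factors. No translation invariance is assumed. The identity $I$ and the number of holes $N$ always commute with $\mathsf T$. We ask that for some $R$ and all large $n$, an operator of range $R$ outside their span commutes with $\mathsf T$.

\begin{thm}\label{thm:main}
For a run weighting, each of {\rm(K), (D), (B)} and {\rm(C)} holds if and only if the weighting is Fibonacci.
\end{thm}

That the Fibonacci weighting satisfies (K) and (D) is due to Johnston and Shiatis \cite[Theorems 2.1 and 3.1]{JS}. The new content is the converse, which we prove in a more explicit form. The \textbf{first defect} of a weighting that is not Fibonacci is the least $j$ for which \eqref{eq:fib} fails at $k=j$. Note that $j\ge2$.

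\begin{thm}\label{thm:quant}
Suppose a run weighting has first defect $j$. Then:
\begin{enumerate}
\item[(i)] it has no Kasteleyn formula \eqref{eq:K};
\item[(ii)] the right steps are not determinantal under $P_{\ell,n}$ whenever $8\le\ell\le n-j$;
\item[(iii)] for almost every $z\in\C^j$, no non-zero function \eqref{eq:B} is an eigenfunction of $T_j$;
\item[(iv)] if $n\ge2(R+j+1)$, every operator of range $R$ commuting with $\mathsf T$ is a linear combination of $I$ and $N$.
\end{enumerate}
\end{thm}

\subsection{Proof ideas: inclusion--exclusion and a rank-one defect}
In the honeycomb model each fixed point of $\sigma$ claims one of its two vertical edges, and no edge may be claimed twice. The signed snakelets of \cite{JS} turn out to be the inclusion--exclusion terms for this constraint. Behind this is the classical factorisation of a tridiagonal matrix into two bidiagonal ones, familiar from the contraction of continued fractions \cite{Fl} and from the alternating steps of Schur processes \cite{OR}.

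For the classification we follow the holes rather than the snakes. For the Fibonacci weighting, $T_k$ is an exterior power. If the first defect is $j$, then $T_j$ differs from an exterior power only when $j$ adjacent holes move together. Modulo translations this is a perturbation of rank one, and its effect can be computed exactly. It makes eigenvalues vanish at order $n^2$ values of $y$, whereas \eqref{eq:K} allows only $O(n)$. It breaks a Pl\"ucker relation, which can be detected on six consecutive columns. Finally, it forces the additive symbol of a conserved quantity to be a polynomial in the multiplicative symbol of the transfer matrix.

\section{Applications of our main results}\label{sec:app}

\subsection{The unweighted model}
Our first application confirms the expectation of Johnston and Shiatis.

\begin{cor}\label{cor:unw}
For all $\alpha,\beta,\gamma,\delta>0$, the unweighted model has no Kasteleyn formula and is not solvable by the Bethe ansatz. Its right steps are not determinantal under $P_{\ell,n}$ for $8\le\ell\le n-2$, and its conserved quantities of range at most $n/2-3$ are spanned by $I$ and $N$.
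\end{cor}

\begin{proof}
Here $F_0(2)=\alpha^2\ne\alpha^2-\gamma\delta$, so Theorem \ref{thm:quant} applies with $j=2$.
\end{proof}

The same conclusions hold for every vertex model on pure snakes, that is, for any positive weights on the eight local pictures at a site (one empty, three straight and four corners). Indeed such a model is a run weighting with $F_0(k)=\alpha^k$. They also hold for generalised configurations counted without signs, where summing over snakelets gives a run weighting with $F_0(2)=\alpha^2+\gamma\delta$.

\subsection{The probabilistic regime is sharp}
If $\alpha^2<4\gamma\delta$ then some $\varphi_k$ is negative, so no positive weighting satisfies \eqref{eq:fib}. Hence the regime of \cite{JS} cannot be enlarged by a different choice of gap factors.

\begin{cor}
No run weighting with $\alpha^2<4\gamma\delta$ satisfies any of {\rm(K), (D), (B), (C)}.
\end{cor}

\subsection{Correlations as dimer correlations}
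Under $\pi$, a right step at $x$ is the presence of one dimer, and an up or down step is the presence of two. By Theorem \ref{thm:honey}, the Fibonacci probability of any $r$ prescribed right, up or down steps is therefore a single honeycomb correlation of at most $2r$ edges. Each prescribed fixed point splits the event into two disjoint events of this kind. This replaces the signed sum over words in \cite[Theorem 2.5]{JS}, and needs neither homogeneous nor generic parameters. For example, uniform lozenge tilings push forward to the model with $\alpha=2$ and $\beta=\gamma=\delta=1$.

\begin{rem}
Positivity of $\gamma\delta$ is needed in Theorem \ref{thm:main}. Without down steps, $F_0(k)=\alpha^k$ and $F_1(k)=\gamma c^{k-1}$ give the five-vertex model, which is solvable by the Bethe ansatz for every $c$ \cite{dGKW}. We make no claim about weightings that do not factorise over runs, or about conserved quantities of unbounded range.
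\end{rem}

\section{The honeycomb representation}\label{sec:honey}

\begin{proof}[Proof of Theorem \ref{thm:honey}]
If $w_xb_e\in M$, then $w_e$ must be matched to some $b_{x'}$ with $x'\in e$. So $\pi(M)$ is well defined, and it is injective because $M$ is a matching. A snakelet would use some $b_e$ twice, so $\pi(M)$ is pure.

Now fix a pure $\sigma$. Its up and down steps use distinct vertical edges, none of which touches a fixed point. An element of $\pi^{-1}(\sigma)$ is therefore the same as a choice, for each fixed point $x$, of a vertical edge containing $x$, with no edge chosen twice. All unused vertical edges $e$ carry the dimer $w_eb_e$.

Take any positive edge weights on $\mathbb H$. Rescaling the weights at each $w_e$ does not change the dimer measure, so assume that the edges $w_eb_e$ have weight one. Let $\beta_x$ be the weight of $w_xb_{x+\e^1}$. Let $\gamma_x$ and $\delta_x$ be the products of the two edge weights used by an up step and by a down step from $x$. Let $r_x$ and $r_x'$ be the corresponding products when $x$ is fixed and chooses the edge below it and above it, and put $\alpha_x=r_x+r_x'$. Then
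\[
r_x'\,r_{x+\e^2}=\gamma_x\,\delta_{x+\e^2},
\]
since both sides involve the same four edges.

Apply inclusion--exclusion to the events that a given vertical edge is chosen twice. Two such events are incompatible if their edges share a site. The total weight of the admissible choices is thus
\begin{equation}\label{eq:ie}
\sum_E\ \prod_{\{x,x+\e^2\}\in E}(-\gamma_x\delta_{x+\e^2})\prod_{x\text{ fixed, not covered by }E}\alpha_x,
\end{equation}
where $E$ ranges over sets of disjoint vertical edges joining fixed points. This is the sum over snakelets, so $\pi^{-1}(\sigma)$ has the Fibonacci weight of $\sigma$. On an interval $\{a,\dots,b\}$ of the periodic extension of a column, \eqref{eq:ie} is the expansion of $\varphi[a,b]$. The same count therefore shows that $\varphi[a,b]>0$. This proves the converse statement.

It remains to realise given parameters in the probabilistic regime. In a fixed column put $r_h^{(i)}=\varphi[h,h+i]/\varphi[h+1,h+i]>0$, with the empty determinant equal to one. These numbers are $n$-periodic in $h$, and
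\[
r_h^{(0)}=\alpha_h,\qquad r_h^{(i+1)}=\alpha_h-\gamma_h\delta_{h+1}/r_{h+1}^{(i)}.
\]
By induction they decrease in $i$. Positivity of $r_h^{(i+1)}$ gives $r_{h+1}^{(i)}>\gamma_h\delta_{h+1}/\alpha_h$. So they converge to periodic limits $r_h>0$ with $\alpha_h=r_h+\gamma_h\delta_{h+1}/r_{h+1}$. For $e=\{x-\e^2,x\}$, give the edges
\[
w_xb_e,\quad w_{x-\e^2}b_e,\quad w_eb_x,\quad w_eb_{x-\e^2}
\qquad\text{the weights}\qquad
r_x,\quad\gamma_{x-\e^2},\quad1,\quad\delta_x/r_x.
\]
Together with weight $\beta_x$ on $w_xb_{x+\e^1}$, these produce the required parameters.
\end{proof}

\section{Exterior powers and the first defect}\label{sec:free}

\subsection{The transfer matrix}
Let $t(z)=\alpha+\gamma z+\delta z^{-1}$ act by multiplication on $\mathcal V_k=\C[z^{\pm1}]/(z^n-(-1)^{k-1})$. Identify $\cH_k$ with $\Lambda^k\mathcal V_k$ by
\[
|X\rangle=z^{x_1}\wedge\dots\wedge z^{x_k},
\]
where $x_1<\dots<x_k<x_1+n$ is any lift of $X$ to $\Z$. The sign $(-1)^{k-1}$ makes this independent of the lift; it is the twist in the cyclic Karlin--McGregor formula \cite{Fu,LW}. On $\Z$ we use $\Lambda^k\C[z^{\pm1}]$ instead. Write $\tau|X\rangle=|X+1\rangle$.

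If the weighting has first defect $j$, call a set of $j$ consecutive sites a \textbf{block}, and let $\Pi$ be the coordinate projection onto the span of the blocks. Define the non-zero Laurent polynomial
\[
\epsilon(p)=\sum_{s=-1}^1\epsilon_sp^s=\big(F_{-1}(j)-\delta^j\big)p^{-1}+\big(F_0(j)-\varphi_j\big)+\big(F_1(j)-\gamma^j\big)p.
\]

\begin{lemma}\label{lem:wedge}
For the Fibonacci weighting, $T_k=\Lambda^kt$ for all $k$. If the first defect is $j<n$, then $T_k=\Lambda^kt$ for $k<j$, and
\begin{equation}\label{eq:defect}
T_j=\Lambda^jt+\epsilon(\tau)\Pi.
\end{equation}
The same statements hold on $\Z$.
\end{lemma}

\begin{proof}
For $k<n$, choose a lift with $x_k\le x_1+n-2$ and expand $tz^{x_1}\wedge\dots\wedge tz^{x_k}$. The non-zero terms are the injections that displace each point by at most one. Their only inversions are swaps of neighbours, and each swap contributes $-\gamma\delta$. Replacing the swaps by fixed points gives a move. The sum over swaps inside a $0$-run of length $r$ satisfies \eqref{eq:phi}, so it equals $\varphi_r$. Thus $\Lambda^kt$ is the matrix of moves weighted by \eqref{eq:fib}, whatever the signs of the $\varphi_r$.

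Expanding the determinant of $t$ on $\mathcal V_k$ over permutations gives
\begin{equation}\label{eq:det}
\det t=L_n+(-1)^{n-k}(\gamma^n+\delta^n),
\end{equation}
which settles $k=n$. Finally, a move of at most $j$ holes contains a run of length $j$ only if it translates a block. This gives the remaining claims.
\end{proof}

\subsection{Solvability of the Fibonacci weighting}
We now reduce Theorem \ref{thm:main} to Theorem \ref{thm:quant}.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:quant}]
We must check the four properties for the Fibonacci weighting. The eigenvalues of $t$ on $\mathcal V_k$ are the $t(w)$ with $w^n=(-1)^{k-1}$. Replacing $(\gamma,\delta)$ by $(\gamma y,\delta/y)$ in Lemma \ref{lem:wedge} and separating odd and even $k$, we get
\[
Z_{m,n}(y)=\frac12\sum_{\eta=\pm1}\Big\{\prod_{w^n=\eta}\big(\beta^m+t(yw)^m\big)-\eta\prod_{w^n=\eta}\big(\beta^m-t(yw)^m\big)\Big\}.
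\]
Since $\prod_{z^m=\pm1}(t+\beta z)=t^m\mp\beta^m$ for even $m$, this gives (K).

For $0<k<n$ the Perron eigenvalue of $T_k$ is simple, so its left and right eigenvectors are wedge products of Fourier modes. The joint law of the holes in consecutive columns is then a product of determinants. The Eynard--Mehta theorem \cite{BR} states that such a measure is determinantal, and taking complements gives (D).

The functions $\det(z_a^{-x_b})$ give (B). For (C), let $\omega(z)=\sum_{|r|<R}\omega_rz^r$, and let $Q_\omega$ act on each $\Lambda^k\mathcal V_k$ by multiplying one factor by $\omega$ and summing over the factors. It commutes with $\Lambda^kt$. For $r\ne0$, the term $z^r$ moves one hole by $r$ with a sign $-1$ for each hole it passes, so $Q_\omega$ has range $R$. Now take $\omega(z)=z$.
\end{proof}

For the rest of the article we fix a run weighting with first defect $j$.

\subsection{The Bethe ansatz}

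\begin{proof}[Proof of Theorem \ref{thm:quant}(iii)]
For almost every $z$, the $z_a$ are multiplicatively independent, $t(z_a)\ne0$ for all $a$, and $\epsilon(z_1\cdots z_j)\ne0$. Suppose that $\psi\neq0$ is an eigenfunction of the form \eqref{eq:B} for such a $z$. We use the fact that distinct characters of a lattice are linearly independent on any set containing arbitrarily large boxes.

If all spacings of $Y=\{y_1<\dots<y_j\}$ are at least three, the holes arrive at $Y$ independently. So the eigenvalue is $\prod_at(z_a)$. If $y_{a+1}=y_a+2$ and the other spacings are at least three, the only change is that holes $a$ and $a+1$ cannot both come from $y_a+1$. The omitted term must vanish:
\[
\gamma\delta\sum_\rho A_\rho\,(z_{\rho(a)}z_{\rho(a+1)})^{-y_a-1}\prod_{b\ne a,a+1}t(z_{\rho(b)})\,z_{\rho(b)}^{-y_b}=0.
\]
Hence $A_{\rho\circ(a\ a+1)}=-A_\rho$ for all $\rho$ and $a$, and $\psi$ is a multiple of $\det(z_a^{-x_b})$. It is then an eigenfunction of $\Lambda^jt$ with the same eigenvalue. By \eqref{eq:defect}, $\epsilon(z_1\cdots z_j)\,\psi(0,\dots,j-1)=0$. The last factor is a non-zero multiple of a Vandermonde determinant, which is a contradiction.
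\end{proof}

\section{The partition function}\label{sec:K}

In this section we prove Theorem \ref{thm:quant}(i). Let $\mathsf T(y)$ and $T_j(y)$ be the matrices obtained by replacing $F_s(k)$ with $y^{sk}F_s(k)$. Then $Z_{m,n}(y)=\operatorname{tr}\mathsf T(y)^m$, and with $t_y(z)=t(yz)$ we have
\[
T_j(y)=\Lambda^jt_y+\epsilon(y^j\tau)\Pi.
\]
Call $y_0\in\C^*$ \textbf{singular} if, along some sequence $y\to y_0$, the matrix $T_j(y)$ has non-zero eigenvalues tending to zero. If $\zeta^n=1$, then $T_j(\zeta y)$ is conjugate to $T_j(y)$ by the diagonal matrix with entries $\zeta^{\sum_{x\in X}x}$. So the singular set is invariant under multiplication by $n$th roots of unity.

\begin{lemma}\label{lem:few}
If \eqref{eq:K} holds, there are at most $4C^2n$ singular points.
\end{lemma}

\begin{proof}
Discard any $\Phi_i$ that is zero. The highest and lowest coefficients in $z$ of the others are Laurent polynomials in $y$, with at most $4C^2n$ zeros in $\C^*$ altogether. Let $y_0$ be none of these zeros. For $y$ near $y_0$ we have $\Phi_i=r(y)z^d\prod_l(z-z_l(y))$, with $r(y)$ and the $z_l(y)$ bounded away from zero. For even $m$,
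\[
\prod_{z^m=\eta_i}\Phi_i(z,y)=(-\eta_i)^d\,r(y)^m\prod_l\big(z_l(y)^m-\eta_i\big).
\]
So the right side of \eqref{eq:K} is a linear combination of sequences $m\mapsto\mu^m$, where the numbers $\mu$ are bounded away from zero uniformly near $y_0$. The left side is the sum of the $m$th powers of the eigenvalues of $\mathsf T(y)$. By linear independence of exponentials, each non-zero eigenvalue is one of the $\pm\mu$. Hence $y_0$ is not singular.
\end{proof}

We now locate singular points. Write $p=y^j$, $v=y^n$ and $\varsigma=(-1)^{n-j}$. By \eqref{eq:det}, the determinant of $t_y$ on $\mathcal V_j$ is $D=L_n+\varsigma(\gamma^nv+\delta^nv^{-1})$.

\begin{lemma}\label{lem:theta}
Let $n\ge j+3$ and $D\ne0$. On the $\tau$-invariant vectors in $\cH_j$, the ratio of the determinants of $T_j(y)$ and $\Lambda^jt_y$ is $\Theta/D$, where
\[
\Theta=\varsigma\gamma^n\,a(p)\,v+b_n(p)+\varsigma\delta^n\,c(p)\,v^{-1},\qquad b_n(p)=L_n+\varphi_{n-j}\,\epsilon(p),
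\]
and
\begin{align*}
a(p)&=1+\frac{\epsilon(p)}{\gamma^jp},&c(p)&=1+\frac{p\,\epsilon(p)}{\delta^j}&&\text{if }j\ge3,\\
a(p)&=1+\frac{\epsilon(p)}{\gamma(\gamma p-\delta)},&c(p)&=1-\frac{p\,\epsilon(p)}{\delta(\gamma p-\delta)}&&\text{if }j=2,\ \gamma p\neq\delta.
\end{align*}
\end{lemma}

\begin{proof}
Fix a block $B$, and let $G_d$ be the minor of $t_y^{-1}$ given by the coefficient of $|B+d\rangle$ in $\Lambda^jt_y^{-1}|B\rangle$. On $\tau$-invariant vectors $\Pi$ has rank one, with image spanned by $\sum_d|B+d\rangle$. The ratio in question is therefore $1+\epsilon(p)\sum_{d\in\Z_n}G_d$.

By Jacobi's identity for complementary minors, $DG_d$ is a signed sum over the bijections $(B+d)^c\to B^c$ that displace each point by at most one. This gives
\[
DG_0=\varphi_{n-j},\qquad DG_{-1}=\varsigma(\gamma y)^{n-j},\qquad DG_1=\varsigma(\delta/y)^{n-j}.
\]
In the last two cases the only bijection is a translation, and the sign is found by setting $\alpha=\delta=0$ or $\alpha=\gamma=0$.

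If such a bijection exists, then $B+d$ contains all points of $B$ other than its endpoints, and vice versa. When $j\ge3$, the set $(B+d)^c$ is thus a sub-arc of the proper arc obtained by adding one site at each end of $B^c$. So $G_d=0$ unless $d\in\{0,\pm1\}$, and the formula follows.

When $j=2$, let $g_r$ be the coefficient of $z^r$ in $t_y^{-1}$, extended by $g_{r+n}=-g_r$. Then $G_d=g_d^2-g_{d-1}g_{d+1}$, and $\alpha g_r+\gamma yg_{r-1}+\delta y^{-1}g_{r+1}=0$ for $1\le r\le n-1$. Hence $\delta y^{-1}G_{d+1}=\gamma yG_d$ for $1\le d\le n-2$, and
\[
D\sum_{d=1}^{n-1}G_d=\varsigma\,\frac{(\gamma y)^{n-1}-(\delta/y)^{n-1}}{\gamma y-\delta/y}.
\]
This gives the formula for $j=2$.
\end{proof}

\begin{lemma}\label{lem:indep}
For infinitely many $n$, the functions $a,b_n,c$ span a space of dimension at least two.
\end{lemma}

\begin{proof}
We have $a(\infty)=F_1(j)/\gamma^j$ and $c(0)=F_{-1}(j)/\delta^j$, so neither $a$ nor $c$ is zero. If they are independent we are done, so suppose $a+\mu c=0$ with $\mu\ne0$. For $j\ge3$ this makes $\epsilon(p)(\gamma^{-j}p^{-1}+\mu\delta^{-j}p)$ constant, which is impossible. For $j=2$ it reads
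\[
(1+\mu)(\gamma p-\delta)=\epsilon(p)\,(\mu p/\delta-1/\gamma).
\]
Comparing highest and lowest terms gives $\mu=1$ and $\epsilon(p)=2\gamma\delta$. Then $a=(\gamma p+\delta)/(\gamma p-\delta)$ is not constant, while $b_n=\varphi_n+\gamma\delta\varphi_{n-2}=\alpha\varphi_{n-1}$ is constant. By \eqref{eq:phi}, no two consecutive $\varphi_k$ vanish, so $b_n\ne0$ infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}(i)]
Take $n$ large, as in Lemma \ref{lem:indep}. Implied constants below depend only on $j$. Regard $\Theta$ as a rational function of independent variables $y$ and $v$. By the lemma it is not a function of $y$ times a function of $v$. Its numerator therefore has an irreducible factor $\Xi(y,v)$, of degree $O(1)$, that involves both variables.

Since $\Xi$ is not divisible by $v$, the polynomial $\Xi(y,y^n)$ has at least $n-O(1)$ non-zero roots, counted with multiplicity. It has $O(1)$ monomials. By a Vandermonde argument, a non-zero root has multiplicity less than the number of monomials. So the number of distinct non-zero roots is at least a positive constant times $n$.

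For each $v_0$ the polynomial $\Xi(\cdot,v_0)$ is non-zero, so only $O(1)$ of these roots satisfy $y^n=v_0$. Discard the $O(1)$ roots at which $D=0$ or $\gamma y^2=\delta$. The number of values taken by $y^n$ on the remaining roots is still at least a positive constant times $n$.

By Lemma \ref{lem:theta}, the determinant of $T_j(y)$ on $\tau$-invariant vectors vanishes at each remaining root. For large $n$ it does not vanish identically, so these roots are singular. By rotation invariance, the number of singular points is at least a positive constant times $n^2$. Lemma \ref{lem:few} now rules out \eqref{eq:K}.
\end{proof}

\section{The correlation functions}\label{sec:D}

In this section we prove Theorem \ref{thm:quant}(ii). We use the factorisation of Rayleigh differences, a consequence of Dodgson's identity which Al Ahmadieh and Vinzant \cite{AV} used to study principal minors. We need only the following case.

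\begin{lemma}\label{lem:square}
Let $f=\sum_{1\le a<b\le4}f_{ab}u_au_b$, with $f_{ab}\in\C[v]$ and $f_{13}f_{23}\ne0$. Suppose $f$ is the determinant of a polynomial matrix in which each $u_a$ appears only in column $a$, with degree at most one. Then
\[
\Delta=(f_{13}f_{24}+f_{14}f_{23}-f_{12}f_{34})^2-4f_{13}f_{24}f_{14}f_{23}
\]
is a square in $\C[v]$.
\end{lemma}

\begin{proof}
Write the first two columns as $c_1+u_1d_1$ and $c_2+u_2d_2$, and let $[\cdot,\cdot]$ be the determinant as a function of these two columns. The Pl\"ucker relation
\[
[d_1,c_2][c_1,d_2]-[c_1,c_2][d_1,d_2]=-[c_1,d_1][c_2,d_2]
\]
factorises the quadratic form $(f_{13}u_3+f_{14}u_4)(f_{23}u_3+f_{24}u_4)-f_{12}f_{34}u_3u_4$. Both factors are homogeneous in $(u_3,u_4)$, with degree at most one in each of these variables. As $u_3^2$ occurs in the product, both are linear forms over $\C[v]$. So the discriminant $\Delta$ is a square.
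\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}(ii)]
There are $k=n-\ell$ holes in each column, with $j\le k\le n-8$. Put $Y_i=X_{-i}$. For fixed $Y_0$ and $Y_5$, the probability of $(Y_0,\dots,Y_5)$ is a positive constant times $\prod_{i=0}^4T_k(Y_{i+1},Y_i)$.

Choose $s$ with $\epsilon_s\ne0$. Let $S=\{2-j,\dots,-1\}$, which has $j-2$ elements, and let $U$ be any set of $k-j$ sites outside $\{-j,\dots,7\}$. Consider the event $\mathcal E$ that
\[
Y_i=U\cup S\cup Y_i'\quad(i=0,1,2),\qquad Y_i=U\cup\big((S\cup Y_i')+s\big)\quad(i=3,4,5),
\]
for some pairs $Y_i'$ with
\[
Y_0'=Y_5'=\{1,3\},\qquad Y_1',Y_4'\subset\{0,2,4\},\qquad Y_2',Y_3'\subset\{0,1,3,5\}.
\]
Write $(h_1,h_2,h_3,h_4)=(0,1,3,5)$. On $\mathcal E$ the sites $-j$ and $7$ are never holes. So the holes in $U$ stay still and contribute a constant factor, and we may treat the other $j$ holes as moving on $\Z$.

Attach a variable $u_a$ to the site $h_a+s$ in $Y_3$, and a variable $v$ to the site $s$ in $Y_4$. Let $f$ be the expectation, over the event $\mathcal E$, of the product of the variables at holes. Suppose the right steps are determinantal with kernel $K$. Then on these six columns the generating function of the holes is $\det(K+(I-K)\operatorname{diag}(u_x))$, and column $x$ of this matrix is affine in $u_x$. The event $\mathcal E$ forbids holes at some sites and forces them at others. This amounts to setting $u_x=0$ or extracting the coefficient of $u_x$, and either operation changes only column $x$. Setting the unused variables to one, we see that $f$ is a determinant as in Lemma \ref{lem:square}.

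Up to a positive constant, $f_{ab}=\phi_{ab}\psi_{ab}(v)$. Here $\phi_{ab}$ is the weight of the first three moves and $\psi_{ab}$ is the weight of the last two, when $Y_3'=\{h_a,h_b\}$. We examine these in turn.

\emph{The last two moves.} Translate by $-s$. The holes in $S$ stay still. The other two follow disjoint paths in the planar network with layers $\{0,1,3,5\}$, $\{0,2,4\}$, $\{1,3\}$. Each of their steps is a run by itself, except that $0\to0$ extends the run $S$ and so has weight $\kappa=F_0(j-1)/F_0(j-2)$, where $F_0(0)=1$. By the Lindstr\"om--Gessel--Viennot lemma, the $\psi_{ab}$ are a common positive multiple of the $2\times2$ minors of
\begin{equation}\label{eq:lgv}
\begin{pmatrix}\kappa\gamma v&\gamma\delta(v+1)&\delta^2&0\\0&\gamma^2&2\gamma\delta&\delta^2\end{pmatrix}.
\end{equation}
With $x=2v+1$, it follows that
\begin{equation}\label{eq:psi}
(\psi_{12}\psi_{34},\ \psi_{13}\psi_{24},\ \psi_{14}\psi_{23})=\text{const}\cdot v\,(1,\ x+1,\ x).
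\end{equation}

\emph{The first three moves.} The first two traverse the same network backwards. They produce a vector $\chi=\sum_{a<b}\chi_{ab}|S\cup\{h_a,h_b\}\rangle$, where the $\chi_{ab}>0$ are proportional to the minors of \eqref{eq:lgv} with $v=1$ and with $\gamma,\delta$ exchanged. Thus $\chi$ is a single wedge product, and so is $(\Lambda^jt)\chi$. The coefficients of the latter at the six sets $(S\cup\{h_a,h_b\})+s$ therefore satisfy the three-term Pl\"ucker relation.

The $\phi_{ab}$ are the coefficients of $T_j\chi$ at the same sets. They are positive, because translation by $s$ is a move. The set $S\cup\{h_a,h_b\}$ is a block only for $(a,b)=(1,2)$. So the defect in \eqref{eq:defect} adds $\epsilon_s\chi_{12}$ to $\phi_{12}$ and leaves the other five coefficients unchanged. Setting $A=\phi_{12}\phi_{34}$, $B=\phi_{13}\phi_{24}$ and $C=\phi_{14}\phi_{23}$, we obtain
\begin{equation}\label{eq:abc}
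A,B,C>0,\qquad A-B+C=\epsilon_s\chi_{12}\phi_{34}\ne0.
\end{equation}

By \eqref{eq:psi}, $\Delta$ is a positive constant times
\[
v^2\big[(B-C)^2x^2+2(B^2-AB-AC-BC)\,x+(B-A)^2\big].
\]
If this were a square, the bracket would have discriminant zero. But its discriminant is $16ABC(A-B+C)$, which is non-zero by \eqref{eq:abc}. This contradicts Lemma \ref{lem:square}.
\end{proof}

\section{Local conserved quantities}\label{sec:C}

In this section we prove Theorem \ref{thm:quant}(iv). We assume throughout that $n\ge2(R+j+1)$. In particular $n\ge2R+6$, so cyclic and linear distances agree on any arc of $R+4$ sites.

\subsection{Reduction to one hole}
Let $a_h^*$ and $a_h$ create and remove a hole at $h$, without signs. An operator of range $R$ has a unique expansion
\[
Q=\sum_{X,Y}q(Y,X)\prod_{h\in Y}a_h^*\prod_{h\in X}a_h,
\]
in which $q(Y,X)=0$ unless $X\cup Y$ lies in an arc of $R$ sites. If $Q$ vanishes on $\cH_i$ for all $i<k$, then $q(Y,X)=0$ for $|X|<k$, and the matrix entries of $Q$ on $\cH_k$ are the $q(Y,X)$ themselves. The next lemma looks at a term of greatest width, in the spirit of \cite{Sh}.

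\begin{lemma}\label{lem:cluster}
Let $k'\ge2$ and $\lambda\in\C$, and let $V:\cH_k\to\cH_{k'}$ satisfy $V(Y,X)=0$ unless $Y$ lies in an arc of $R$ sites. If $(T_{k'}V-\lambda VT_k)(Y,X)=0$ whenever $Y$ has diameter at least three, then $V=0$.
\end{lemma}

\begin{proof}
Suppose not, and choose $V(Y,X)\ne0$ with the diameter $d\ge1$ of $Y=\{y_1<\dots<y_{k'}\}$ as large as possible. Keeping $X$, $y_1$ and $y_{k'}$ fixed, take $\sum y_i$ as large as possible. Let $Y'=\{y_1-1,y_2+1,\dots,y_{k'}+1\}$. It has diameter $d+2$, so $(VT_k)(Y',X)=0$.

Suppose $T_{k'}(Y',Y'')V(Y'',X)\ne0$. Then $y_1''\le y_1$ and $y_i''\ge y_i$ for $i\ge2$. The two maximality conditions force $Y''=Y$. Hence $(T_{k'}V)(Y',X)=T_{k'}(Y',Y)V(Y,X)\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:one}
Let $Q$ have range $R$ and commute with $\mathsf T$, and suppose $q(\varnothing,\varnothing)=0$. Then $Q$ commutes with $N$ and $\tau$, and acts on $\cH_1$ as multiplication by some $\omega(z)=\sum_{|r|<R}\omega_rz^r$. If $\omega=0$, then $Q=0$.
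\end{lemma}

\begin{proof}
For each $d$, the part of $Q$ that changes the number of holes by $d$ has range $R$ and commutes with $\mathsf T$. We show that it vanishes for $d>0$. The case $d<0$ then follows by transposition, which just exchanges $F_1$ and $F_{-1}$.

Suppose this part is non-zero, and consider the least $k$ for which it is non-zero on $\cH_k$. Lemma \ref{lem:cluster} shows that $k+d<2$, so $k=0$ and $d=1$. The non-zero function $u(h)=q(\{h\},\varnothing)$ then satisfies $T_1u=\beta u$. On $\cH_1$ the operator is $V_0+V$, where $V(Y,X)=q(Y,X)$ and
\[
V_0(y_1,y_2;x)=u(y_1)1_{\{y_2=x\}}+u(y_2)1_{\{y_1=x\}}.
\]
If we allow $y_1=y_2$ in this formula, then $(T_1\otimes T_1)V_0=\beta V_0T_1$. The rows of $T_2$ and $T_1\otimes T_1$ agree at pairs at distance at least three. Since $T_2(V_0+V)=\beta(V_0+V)T_1$, Lemma \ref{lem:cluster} gives $V=0$. At the pair $\{y-1,y+1\}$ the two rows differ only in the term coming from $(y,y)$. So $\gamma\delta V_0(y,y;y)=2\gamma\delta u(y)=0$ for all $y$, a contradiction.

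Thus $Q$ preserves the number of holes. On $\cH_1$ write $Q=\sum_{|r|<R}\Omega_r\tau^r$ with each $\Omega_r$ diagonal. If $r$ were the largest index with $\Omega_r$ non-scalar, the part of $[T_1,Q]$ with displacement $r+1$ would be $\gamma[\tau,\Omega_r]\tau^r\ne0$. So each $\Omega_r$ is a scalar $\omega_r$.

If $\omega=0$ and $Q\neq0$, the least $k$ for which $Q$ is non-zero on $\cH_k$ is at least two, contradicting Lemma \ref{lem:cluster}. So $\omega=0$ implies $Q=0$. Applying this to $Q-\tau Q\tau^{-1}$ shows that $Q$ commutes with $\tau$.
\end{proof}

\subsection{The rank-one obstruction}
Identify $\Lambda^j\C[z^{\pm1}]$ with the antisymmetric Laurent polynomials in $z_1,\dots,z_j$, and divide by the Vandermonde determinant. Then $|X\rangle$ becomes a Schur function $s_X$, the shift $\tau$ becomes multiplication by $p=z_1\cdots z_j$, and the blocks become the powers of $p$. Extend scalars to $\K=\C(p)$. We obtain the polynomial ring $\cA$ over $\K$ in the first $j-1$ elementary symmetric functions. It has $\K$-basis $\{s_X:\min X=0\}$, and $\Pi$ becomes a $\K$-linear projection of $\cA$ onto $\K$. The operators $\Lambda^jt$ and $Q_\omega$ become multiplication by
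\[
\bt=\prod_{a=1}^jt(z_a)\qquad\text{and}\qquad\bo=\sum_{a=1}^j\omega(z_a).
\]

\begin{lemma}\label{lem:poly}
With $Q$ and $\omega$ as in Lemma \ref{lem:one}, we have $\bo\in\K[\bt]$.
\end{lemma}

\begin{proof}
The operator $Q-Q_\omega$ has range $R$ and vanishes on $\cH_0$ and $\cH_1$. By Lemma \ref{lem:wedge} it commutes with $T_k$ for $k<j$, so by Lemma \ref{lem:cluster} it vanishes on $\cH_k$ for all $k<j$. Hence on $\cH_j$ we have $Q=Q_\omega+V$, where $V$ is translation invariant and $V(Y,X)=0$ unless $X\cup Y$ lies in an arc of $R$ sites. By \eqref{eq:defect}, the relation $[T_j,Q]=0$ reads
\begin{equation}\label{eq:comm}
(\Lambda^jt)V-V(\Lambda^jt)=\epsilon(\tau)(Q\Pi-\Pi Q).
\end{equation}
In each non-zero term of these products, the initial, intermediate and final sets lie in a common arc of $R+j$ sites. As $n>2(R+j)$, such sets have a unique short lift to $\Z$, up to translation by multiples of $n$. So \eqref{eq:comm} holds for the corresponding operators on $\Z$, and hence on $\cA$.

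By orthonormality of Schur functions on the unitary group, the coefficient of $s_X$ in $f\in\cA$ is $\Pi(s_X(z^{-1})f)$. In particular the pairing $(f,g)\mapsto\Pi(fg)$ is non-degenerate. We may therefore identify a tensor $\sum f_i\otimes g_i\in\cA\otimes_\K\cA$ with the operator $f\mapsto\sum f_i\,\Pi(g_if)$. The operator $V$ is such a tensor, since it has finitely many non-zero entries in our basis. Also $\Pi=1\otimes1$, so \eqref{eq:comm} becomes
\[
(\bt\otimes1-1\otimes\bt)\,V=\epsilon(p)\,\big(Q(1)\otimes1-1\otimes g\big)
\]
for some $g\in\cA$.

Let $\cB=\K[\bt]$, and use a bar for reduction of the first tensor factor to the $\cB$-module $\cA/\cB$. Since $1\in\cB$,
\[
(\bt\otimes1-1\otimes\bt)\,\overline V=\epsilon(p)\,\overline{Q(1)}\otimes1.
\]
View both sides as polynomials in the variables of the second factor, with coefficients in $\cA/\cB$. Multiplication by $\bt\otimes1$ does not raise the degree. Multiplication by $1\otimes\bt$ strictly raises the degree of any non-zero element, because $\bt\notin\K$. The right side is constant, so $\overline V=0$, and then $Q(1)\in\cB$. Now $\overline V=0$ also gives $V(1)\in\cB$, and so $\bo=Q(1)-V(1)\in\cB$.
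\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}(iv)]
Subtract a multiple of $I$ from $Q$, and take $\omega$ from Lemma \ref{lem:one}. Set $z_3=\dots=z_j=1$ in Lemma \ref{lem:poly}, so that $p=z_1z_2$, and put $\xi=z_1+z_2$. Then $\omega(z_1)+\omega(z_2)$ is a polynomial over $\C(p)$ in
\[
t(z_1)t(z_2)=\frac{\gamma\delta}{p}\Big(\xi^2+\alpha\Big(\frac p\delta+\frac1\gamma\Big)\xi\Big)+(\text{a function of }p).
\]
On the other hand,
\[
\omega(z_1)+\omega(z_2)=2\omega_0+\sum_{r\ge1}(\omega_r+\omega_{-r}p^{-r})(z_1^r+z_2^r),
\]
and $z_1^r+z_2^r$ is a monic polynomial in $\xi$ of degree $r$ with no term in $\xi^{r-1}$.

Suppose $\omega$ is not constant, and let $r\ge1$ be largest with $(\omega_r,\omega_{-r})\ne(0,0)$. Then $r$ is even, and comparing the coefficients of $\xi^r$ and $\xi^{r-1}$ gives
\[
\omega_{r-1}+\omega_{1-r}\,p^{1-r}=\frac{r\alpha}2\Big(\frac p\delta+\frac1\gamma\Big)\big(\omega_r+\omega_{-r}\,p^{-r}\big).
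\]
The coefficient of $p$ gives $\omega_r=0$, and the coefficient of $p^{-r}$ gives $\omega_{-r}=0$. This contradiction shows that $\omega=\omega_0$. Applying Lemma \ref{lem:one} to $Q-\omega_0N$, we conclude that $Q=\omega_0N$.
\end{proof}

\end{document}
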